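# Polynomial bounds for the computation of summaries using net unfoldings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A summary of a parallel composition of transition systems is a single transition system with the same traces at the interface. Esparza, Jezequel and Schwoon obtain one by folding a finite prefix of the net unfolding. We show that their prefix can be exponentially larger than the state space, whatever the order in which events are added. We then give an algorithm whose prefix has fewer than $\min\{K^2,(L+1)^3\}$ non-cut-off events. Here $K$ counts the reachable global states, and $L$, which can be exponentially smaller, counts those reached by the past of a single event. The quadratic bound is optimal up to a constant factor among all methods that fold a prefix. When each action involves a bounded number of components, the running time is polynomial in $L$ and the input size. The algorithm also handles interfaces made of several components, divergences, and weights. Finally, we refute the conjecture that strong causality can be dropped from the earlier algorithm by adding events in a suitable order.

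## 1 Introduction

Let $\mathbf A=\mathcal A_1\parallel\dots\parallel\mathcal A_n$ be a parallel composition of labelled transition systems, and suppose that only the actions of one component $\mathcal A_i$ are visible from outside. A *summary* of $\mathbf A$ is a transition system over these actions whose traces are the visible traces of $\mathbf A$. It can replace $\mathbf A$ in the verification of any larger system. The difficulty is to compute it without enumerating the $K$ reachable global states.

Esparza, Jezequel and Schwoon [4] use net unfoldings for this purpose. Their main theorem states that a certain algorithm terminates with a prefix of the unfolding that can be folded into a summary. It gives no bound on the prefix. For reachability, much more is known. Call the global state reached by the causal past of an event its *view*, and let $L\le K$ be the number of different views. The algorithm of [6] builds a complete prefix with at most $L$ non-cut-off events.

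The gap between $L$ and $K$ is often large. Consider $m$ dining philosophers who take both forks in one step and release both in one step. Then $K$ is exponential in $m$. But in the past of an event $e$, every taking of forks other than $e$ is followed by the corresponding release, so $L=m+1$.

We prove that summaries, too, can be computed within a bound polynomial in $L$. Our algorithm returns a prefix whose folding is a summary, as in [4], and the prefix has fewer than
$$\min\{K^2,\ (L+1)^3\}$$
non-cut-off events (Theorem 1). By contrast, the prefix of [4] can have $2^{\Omega(K)}$ such events under every strategy. Our prefix is always contained in the one that [4] builds under some strategy, and is at most quadratically larger than the one it builds under any strategy (Theorem 2). No method based on folding can improve the order of the bound $K^2$ (Theorem 3). The algorithm also applies when $k$ components are visible, a case not covered by [4], and the bound in terms of $L$ is then $(L+1)^{2k+1}$.

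The algorithm compares events by the states they reach *together with* the part of the run that the interface has already seen. These states are not views, and there could a priori be exponentially more of them. The key step is a counting lemma: configurations with at most $j$ maximal events reach at most $(L+1)^j$ states.

**Related work.** The closest work is [4], and we know of no later improvement of its main theorem. Summaries are also used in message-passing algorithms for distributed planning [7] and for the modular construction of prefixes [9].

We borrow several tools. Cut-offs and the shifting of configurations go back to McMillan [10], adequate orders to Esparza, Römer and Vogler [6], and the order we use essentially to Esparza and Römer [5]. Restarting an unfolding from selected configurations, at a quadratic cost in $K$, is an idea from the LTL procedure of Esparza and Heljanko [2,3]. Our divergence test adapts their criterion for infinite executions. The number of maximal events of a configuration is the central parameter of local first search [1,11], where it serves to prune a reachability search. We have not found the counting lemma, or a bound on summarization in terms of $L$, in the literature.

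## 2 Preliminaries

### 2.1 Transition systems

A *labelled transition system* (LTS) has a finite alphabet $\Sigma$, a finite set $S$ of states, transitions $T\subseteq S\times\Sigma\times S$, and an initial state. An *execution* is a finite or infinite path, and a *history* is an execution from the initial state. The label sequences of histories are the *traces*, and $\mathit{Tr}(\mathcal A)$ is the set of traces of $\mathcal A$. In [4], two transitions never have the same source and target. We do not need this convention, but the examples of Section 4 respect it.

Let $\mathcal A_1,\dots,\mathcal A_n$ be LTSs with alphabets $\Sigma_1,\dots,\Sigma_n$. The *participants* of an action $a$ are the $\mathcal A_j$ with $a\in\Sigma_j$. The states of $\mathbf A=\mathcal A_1\parallel\dots\parallel\mathcal A_n$ are tuples of local states, called *global states*, and the initial one is $\mathbf s^0$. A *global transition* labelled $a$ consists of one $a$-transition of each participant of $a$, and leaves the other components unchanged. The *degree* of $\mathbf A$ is the largest number of participants of an action. We write $K$ for the number of reachable global states.

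### 2.2 Branching processes

The *unfolding* of $\mathbf A$ is an acyclic Petri net whose *conditions* are labelled by local states and whose *events* are labelled by global transitions, and hence by actions. It starts with one condition for the initial state of each component. For each global transition and each set of simultaneously markable conditions labelled by its source states, it has exactly one event consuming these conditions. The event produces new conditions labelled by the target states.

We write $<$ for the causal order, and $[e]=\{f: f\le e\}$ for the *past* of an event $e$. A *prefix*, or branching process, is a causally closed set of events with their conditions and the initial conditions. A *configuration* is a finite causally closed set of events no two of which consume the same condition. Two events are *in conflict* if no configuration contains both. They are *concurrent* if they are neither in conflict nor causally related. A *$j$-event* is one in which $\mathcal A_j$ participates.

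Firing a configuration $C$ leads to a set $M(C)$ of conditions, containing one condition $M(C)_j$ for each component. Their labels form the global state $\mathbf{St}(C)$. We abbreviate $M([e])$ to $M(e)$ and $\mathbf{St}([e])$ to $\mathbf{St}(e)$. The state $\mathbf{St}(e)$ is the *view* of $e$, and $L$ is the number of different views in the unfolding.

We use three standard facts [3].

- **(U1)** The finite executions from $\mathbf{St}(C)$ are exactly the label sequences of the linearizations of $D\setminus C$, where $D$ ranges over the configurations containing $C$. Such an execution ends in $\mathbf{St}(D)$.
- **(U2)** The $j$-events of a configuration $C$ form a causal chain. Let $C|_j$ be the word of global transitions along this chain. The words $C|_1,\dots,C|_n$ determine $C$.
- **(U3)** If $\mathbf{St}(C)=\mathbf{St}(C')$, the parts of the unfolding that can occur after $C$ and after $C'$ are isomorphic. Thus every configuration $D\supseteq C$ has a *shift* $D[C\to C']$. This configuration consists of $C'$ and a copy of $D\setminus C$ with the same labels and causal order, and it reaches $\mathbf{St}(D)$.

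### 2.3 Ordering configurations

Fix a linear order on global transitions, and compare words of global transitions first by length and then lexicographically. Write $C\prec D$ if $(|C|,C|_1,\dots,C|_n)$ lexicographically precedes $(|D|,D|_1,\dots,D|_n)$. This order has the following properties.

- **(O1)** It is a well-order, and $C\subsetneq D$ implies $C\prec D$.
- **(O2)** If $\mathbf{St}(C')=\mathbf{St}(C)$ and $C'\prec C\subseteq D$, then $D[C\to C']\prec D$.
- **(O3)** If $\mathbf{St}(C')=\mathbf{St}(C)$, then $D\mapsto D[C\to C']$ preserves $\prec$ on the configurations containing $C$.

Property (O1) follows from (U2), since there are finitely many configurations of each size. The other two hold because the comparison of two words is unaffected by appending, or by prepending, the same word to both.

## 3 The Summary Problem

Fix a nonempty set $V$ of *visible* actions. The other actions are *silent*, and we use the same terms for events. We write $\mathbf s\Rightarrow\mathbf s'$ if a possibly empty silent execution leads from $\mathbf s$ to $\mathbf s'$.

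**Definition 1.** A *summary* of $\mathbf A$ is an LTS $\mathcal S$ over $V$ with $\mathit{Tr}(\mathcal S)=\mathit{Tr}(\mathbf A)|_V$, where $|_V$ erases silent actions. The *width* of $V$ is the largest number of visible actions whose sets of participants are pairwise disjoint.

An environment that synchronizes only on $V$ observes the same traces in $\mathcal S$ as in $\mathbf A$ [8]. If $V$ is the union of the alphabets of $k$ components, its width is at most $k$. The setting of [4] is $V=\Sigma_i$, which has width 1.

In that setting, a prefix $\mathcal N$ defines an LTS $\mathcal N_i$. Its states are the conditions of $\mathcal N$ belonging to $\mathcal A_i$, and each $i$-event gives a transition from the one it consumes to the one it produces. A *folding* of $\mathcal N_i$ is its quotient by an equivalence relation on states.

**The algorithm of [4].** We call it the EJS algorithm. An $i$-event is a *cut-off* if, when it is added, the prefix already contains an $i$-event with the same view, called its companion. Let $\mathit{Ico}(e)$ be the set of non-cut-off $i$-events of the current prefix that are concurrent with $e$. A silent event $e$ is a *candidate* if some event $e'<e$ satisfies:

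- **(C1)** $\mathbf{St}(e')=\mathbf{St}(e)$, $M(e')_i=M(e)_i$, and $\mathit{Ico}(e)\subseteq \mathit{Ico}(e')$;
- **(C2)** $b'<b$ for all $b'\in M(e')\setminus M(e)$ and $b\in M(e)\setminus M(e')$ (*strong causality*).

Call an event *blocked* if it is a cut-off or currently a candidate. The algorithm keeps adding events that have no blocked strict predecessor, in an order chosen by a *strategy*. A failure of the inclusion in (C1) persists as the prefix grows, so an unblocked event of the prefix never becomes blocked. At the end, the interface condition produced by each cut-off is merged with the one produced by its companion. By [4, Theorem 2], every strategy terminates and the resulting folding is a summary.

## 4 Two Attempts

One might hope to improve the EJS algorithm by choosing its strategy well. We first show that this can neither keep the prefix small nor make (C2) unnecessary. In all examples the interface is $\mathcal A_1$, and the alphabet of a component consists of the actions on its transitions.

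### 4.1 First attempt

**Proposition 1.** For every $m\ge1$ there is a composition with $K=3m+2$, and another with $K\geq 2^m$ and $L=4m+1$, on which every strategy of the EJS algorithm adds at least $2^m$ unblocked events.

*Proof.* Let $\mathcal A_1$ have a single $a$-transition between two different states. Let $\mathcal A_2$ start in $u_0$ and have the transitions
$$u_{j-1}\xrightarrow{x}v_j\xrightarrow{x}u_j,\qquad u_{j-1}\xrightarrow{x}w_j\xrightarrow{x}u_j\qquad(1\le j\le m)$$
and $u_m\xrightarrow{a}u_{m+1}$. Then $K=3m+2$. The components are acyclic, so causally related events have different views and there are no candidates. No $x$-event has an interface event in its past. Hence all $x$-events are added and are unblocked, and $2^m$ of them reach $u_m$.

For the second composition, add $m$ components that each perform one private action and stop. This multiplies $K$ by $2^m$, gives $L=(3m+1)+m$, and leaves the argument unchanged. ∎

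### 4.2 Second attempt

The conclusions of [4] conjecture that strong causality can be replaced by ordinary causality, that is, that (C2) can be dropped, if events are added in a suitable order. No such order exists.

**Proposition 2.** There is a composition of four LTSs on which the EJS algorithm without (C2) fails to return a summary under every strategy.

*Proof.* Take the following components, each with initial state $0$:
$$\begin{aligned}
\mathcal A_1&:\quad 0\xrightarrow{a}1,\quad 1\xrightarrow{c}1,\quad 1\xrightarrow{b}2\\
\mathcal A_2&:\quad 0\xrightarrow{x}0,\quad 0\xrightarrow{a}1\\
\mathcal A_3&:\quad 0\xrightarrow{x}1,\quad 1\xrightarrow{c}1,\quad 1\xrightarrow{z}0,\quad 0\xrightarrow{b}2\\
\mathcal A_4&:\quad 0\xrightarrow{y}1,\quad 1\xrightarrow{z}1,\quad 1\xrightarrow{b}2 .
\end{aligned}$$
Since $xacyzb$ is a trace, $acb$ is a visible trace. Consider these seven events, named after their actions.

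| Event | Strict predecessors | View |
|---|---|---|
| $e_x$ | none | 0010 |
| $e_y$ | none | 0001 |
| $e_z$ | $e_x,e_y$ | 0001 |
| $e_a$ | none | 1100 |
| $e_b$ | $e_a,e_y$ | 2122 |
| $e'_a$ | $e_x$ | 1110 |
| $e_c$ | $e_x,e'_a$ | 1110 |

Every other event of the unfolding has $e_z$ or $e_c$ in its past. The event $e_c$ is a cut-off with companion $e'_a$, which is its causal predecessor.

The events $e_a$, $e_b$ and $e_c$ are in conflict with $e_z$, whereas $e'_a$ is concurrent with both $e_z$ and $e_y$. So, as long as only these seven events are present, $\mathit{Ico}(e_z)\subseteq\mathit{Ico}(e_y)$. The events $e_y<e_z$ also have the same view and no interface event in their pasts. Thus $e_z$ is a candidate from the moment it is added, and remains one.

Every strategy therefore produces exactly these seven events. The finite traces of the folding are the prefixes of $ab$ and of the words $ac^j$, and $acb$ is not among them. ∎

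## 5 The Solution

In the last example, $e_y$ and $e_z$ have the same view. Together with $[e'_a]$, however, they reach the different states 1111 and 1101, and only the latter enables $b$. This suggests deciding cut-offs separately for each configuration from which the summary has to continue, using the states reached from there.

To bound the cost of doing so, we count these states. The *width* of a configuration is its number of causally maximal events. Let $K_j$ be the number of global states reached by configurations of width at most $j$.

**Lemma 1.** For every $j$,
$$K_j\le\min\Big\{K,\ \sum_{h=0}^{j}\binom Lh\Big\}\le (L+1)^j .$$

*Proof.* Call an event *canonical* if its past is $\prec$-least among the pasts of all events with the same view. By (O1), there are exactly $L$ canonical events.

Let $\mathbf s$ be reached by a configuration of width at most $j$, and let $D$ be the $\prec$-least configuration of width at most $j$ that reaches $\mathbf s$. We claim that all maximal events of $D$ are canonical.

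Suppose that a maximal event $e$ is not. Let $f$ be the canonical event with the same view, and put $D'=D\big[[e]\to[f]\big]$. Then $D'$ reaches $\mathbf s$, and $D'\prec D$ by (O2). Every event of $[f]$ lies below or equals $f$. Every event of $D\setminus[e]$ lies below or equals a maximal event of $D$ other than $e$. That maximal event also belongs to $D\setminus[e]$, and the shift preserves the causal order on this set. Hence each maximal event of $D'$ is either $f$ or the copy of a maximal event of $D$ other than $e$. So $D'$ has width at most $j$, contradicting the choice of $D$.

A configuration is determined by its maximal events. Therefore $\mathbf s$ is determined by a set of at most $j$ canonical events. The bound $K_j\le K$ is immediate. ∎

From now on, $k$ is the width of $V$.

**Definition 2.** A *root* is a configuration all of whose maximal events are visible. For a root $R$ and an event $e$, we write $R+e$ for $R\cup[e]$.

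The empty configuration is a root. By (U2), the maximal events of a configuration have pairwise disjoint sets of participants, so a root has width at most $k$. If $R+e$ is a configuration, then it has width at most $k+1$, and it is a root when $e$ is visible.

The following procedure searches for the visible events that can come next after a root. An event $e\notin R$ is *available* if the current call has not processed it, $R+e$ is a configuration, and all events of $[e]\setminus R$ other than $e$ belong to $\mathit{Live}$.

**Algorithm 1: $\mathit{Explore}(R)$.**

1. Set $\mathit{Live}:=\emptyset$, $\mathit{Vis}:=\emptyset$ and $\mathit{Seen}:=\{\mathbf{St}(R)\}$.
2. While some event is available, process the available event $e$ for which $R+e$ is $\prec$-least:
   - if $e$ is visible, add it to $\mathit{Vis}$;
   - if $e$ is silent and $\mathbf{St}(R+e)\notin\mathit{Seen}$, add $e$ to $\mathit{Live}$ and $\mathbf{St}(R+e)$ to $\mathit{Seen}$;
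   - otherwise, declare $e$ an *$R$-cut-off*.

We write $\mathit{Live}(R)$ and $\mathit{Vis}(R)$ for the final sets. By (U3) and (O3), calls on two roots with the same state process corresponding events, with the same labels, states and outcomes.

**Lemma 2.** $\mathit{Explore}(R)$ terminates, and $|\mathit{Live}(R)|\le K_{k+1}-1$. For every $R$-cut-off $f$ there is a configuration $C\supseteq R$ such that $C\setminus R$ is silent, $\mathbf{St}(C)=\mathbf{St}(R+f)$, and $C\prec R+f$.

*Proof.* The set $\mathit{Seen}$ has $|\mathit{Live}|+1$ elements, all reached by configurations of width at most $k+1$. This gives the bound. A processed event is determined by its global transition and its input conditions. These conditions belong to $M(R)$ or are produced by live events, so only finitely many events are processed.

Suppose that $e'$ is processed immediately after $e$. Either $e'$ was already available when $e$ was chosen, or $e<e'$. In both cases $R+e\prec R+e'$. Thus the configurations $R+e$ are handled in increasing order. When $f$ is declared an $R$-cut-off, $\mathbf{St}(R+f)$ equals $\mathbf{St}(R)$, or $\mathbf{St}(R+g)$ for an earlier live event $g$. Take $C=R$ or $C=R+g$ accordingly. ∎

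**Lemma 3.** Suppose that a finite execution leads from $\mathbf{St}(R)$ to $\mathbf s$ and contains exactly one visible transition, labelled $a$. Then some $e\in\mathit{Vis}(R)$ is labelled $a$ and satisfies $\mathbf{St}(R+e)\Rightarrow\mathbf s$.

*Proof.* By (U1), there is a configuration $D\supseteq R$ that reaches $\mathbf s$ and such that $D\setminus R$ has exactly one visible event, labelled $a$. Choose the $\prec$-least such $D$, and let $e$ be that event.

We show by induction along $<$ that every $f\in[e]\setminus R$ is processed, and is live if $f\ne e$. The set $R+f$ is a causally closed subset of $D$, hence a configuration. The strict predecessors of $f$ outside $R$ are live by induction. So $f$ becomes available and is processed.

Suppose that $f\neq e$ and $f$ is not live. Then $f$ is an $R$-cut-off. Take $C$ from Lemma 2, and put $D'=D[R+f\to C]$. This configuration contains $R$ and reaches $\mathbf s$. Both $(R+f)\setminus R$ and $C\setminus R$ are silent, so $D'\setminus R$ again has exactly one visible event, labelled $a$. But $D'\prec D$ by (O2), a contradiction.

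Hence $e\in\mathit{Vis}(R)$. As $D\setminus(R+e)$ is silent, $\mathbf{St}(R+e)\Rightarrow\mathbf s$. ∎

The main algorithm explores one root for each global state that it discovers.

**Algorithm 2.**

1. Set $Q:=\{\mathbf s^0\}$ and $R_{\mathbf s^0}:=\emptyset$.
2. While some $q\in Q$ has not been treated, run $\mathit{Explore}(R_q)$. Then, for each $e\in\mathit{Vis}(R_q)$ in the order of processing:
   - let $a$ be the action of $e$, let $q':=\mathbf{St}(R_q+e)$, and record the transition $(q,a,q')$;
   - if $q'\notin Q$, add $q'$ to $Q$, set $R_{q'}:=R_q+e$, and call $e$ a *root event*.
3. Return the LTS $\mathcal S$ with states $Q$, initial state $\mathbf s^0$ and the recorded transitions, together with the set $\mathcal N$ of all processed events.

The *non-cut-off events* of $\mathcal N$ are the root events and the events that are live in at least one call. By induction, every $R_q$ consists of non-cut-off events. So every strict predecessor of an event of $\mathcal N$ is a non-cut-off event of $\mathcal N$, and in particular $\mathcal N$ is a prefix.

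**Theorem 1.** Let $V$ have width $k$. Algorithm 2 terminates, and the following hold.

1. $\mathcal S$ is a summary of $\mathbf A$ with at most $K_k$ states.
2. $\mathcal N$ has fewer than $K_kK_{k+1}\le\min\{K^2,(L+1)^{2k+1}\}$ non-cut-off events.
3. For fixed $k$ and fixed degree, the running time is polynomial in $L$ and the total size of the components.
4. If $V=\Sigma_i$, then $\mathcal S$ is a folding of $\mathcal N_i$, and $\mathcal N$ has fewer than $\min\{K^2,(L+1)^3\}$ non-cut-off events.

*Proof.* Every element of $Q$ is reached by a root, so $|Q|\le K_k$. Termination follows from Lemma 2. The number of non-cut-off events is at most
$$|Q|(K_{k+1}-1)+|Q|-1<K_kK_{k+1},$$
and Lemma 1 gives (2). For (1), it remains to prove two inclusions.

$\mathit{Tr}(\mathcal S)\subseteq\mathit{Tr}(\mathbf A)|_V$. Let $(q,a,q')$ be recorded because of $e$. A linearization of $[e]\setminus R_q$ gives an execution of $\mathbf A$ from $q$ to $q'$, consisting of silent transitions followed by an $a$-transition. Concatenating these executions turns every finite or infinite history of $\mathcal S$ into a history of $\mathbf A$ with the same visible actions.

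$\mathit{Tr}(\mathbf A)|_V\subseteq\mathit{Tr}(\mathcal S)$. Take a history of $\mathbf A$ whose visible actions are $a_1a_2\dots$, finitely or infinitely many. Let $\mathbf s_0=\mathbf s^0$, and let $\mathbf s_j$ be the state just after $a_j$. We construct a path $q_0\xrightarrow{a_1}q_1\xrightarrow{a_2}\cdots$ in $\mathcal S$ with $q_j\Rightarrow\mathbf s_j$ for all $j$.

Start with $q_0=\mathbf s^0$. Given $q_j$, follow a silent execution to $\mathbf s_j$ and then the given history to $\mathbf s_{j+1}$. This execution has exactly one visible transition, labelled $a_{j+1}$. Lemma 3, applied to $R_{q_j}$, yields a recorded transition $(q_j,a_{j+1},q_{j+1})$ with $q_{j+1}\Rightarrow\mathbf s_{j+1}$.

For (3), let $d$ be the degree. There are polynomially many global transitions. Within a call, the available events are found by testing each global transition against each tuple of at most $d$ conditions. These are drawn from $M(R)$ and the outputs of live events, of which there are at most $n+dK_{k+1}$ in total. Each configuration $R+e$ that is handled has at most $K_kK_{k+1}$ events, since all but $e$ are non-cut-off events. Testing for conflicts, computing states and comparing configurations therefore take polynomial time. Now apply Lemma 1.

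For (4), the visible events are the $i$-events. By (U2), each root is empty or is the past of an $i$-event. If $e\in\mathit{Vis}(R)$, then (U2) also gives $R\subseteq[e]$, and $e$ consumes $M(R)_i$. Assign to each condition of $\mathcal N_i$ the view of the event producing it, or $\mathbf s^0$ if it is initial. Then $e$ leads from a condition assigned $\mathbf{St}(R)$ to one assigned $\mathbf{St}(R+e)$. So $\mathcal S$ is the folding that merges conditions assigned the same state. The bound is (2) with $k=1$. ∎

On the second composition of Proposition 1, Algorithm 2 builds $5m+1$ events in total: $4m$ events labelled $x$, one labelled $a$, and the $m$ private ones. There, both the state space and every EJS prefix are exponential in $m$.

## 6 Comparison and Lower Bounds

### 6.1 Comparison with the EJS algorithm

In this subsection $V=\Sigma_i$. A *base* of a prefix built by the EJS algorithm is either $\emptyset$ or the past of one of its non-cut-off $i$-events. The next lemma says that our cut-off rule subsumes the rule for candidates.

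**Lemma 4.** At any stage of the EJS algorithm, if $R$ is a base and $e$ is a candidate, then $e\notin\mathit{Live}(R)$.

*Proof.* Let $e'<e$ satisfy (C1) and (C2), and suppose that $\mathit{Explore}(R)$ processes $e$. Then $e'$ is in $R$ or is already live, so $\mathbf{St}(R+e')\in\mathit{Seen}$. It suffices to show that $\mathbf{St}(R+e')=\mathbf{St}(R+e)$.

This is clear if $R=\emptyset$, so let $R=[r]$. Since $e\notin R$ and $R+e$ is a configuration, either $r<e$ or the two events are concurrent.

If $r<e$, then $r$ is the last $i$-event of $[e]$. From $M(e')_i=M(e)_i$ we get $r\in[e']$. Thus $R+e'=[e']$ and $R+e=[e]$, and (C1) applies.

If $r$ and $e$ are concurrent, then so are $r$ and $e'$, by (C1). We claim that $[r]\cap[e]\subseteq[e']$. This is [4, Lemma 2], and we recall the argument. Otherwise there is a causal path to $r$ from an event of $[e]\setminus[e']$, and it leaves $[e]$ through a condition $b\in M(e)\setminus M(e')$. Since $e'<e$, some output $b'$ of $e'$ lies in $M(e')\setminus M(e)$. By (C2), $e'<b'<b<r$, a contradiction.

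Consequently $[r]\setminus[e]=[r]\setminus[e']$. A linearization of this set extends $[e]$ to $R+e$, and also extends $[e']$ to $R+e'$. Both executions start in the same state, so they end in the same state. ∎

**Theorem 2.** Let $V=\Sigma_i$, and let $\mathcal N$ be the prefix returned by Algorithm 2.

1. For some strategy, the EJS algorithm returns a prefix containing $\mathcal N$.
2. If any strategy returns a prefix with $N$ events, then $\mathcal N$ has at most $N(N+1)$ events, cut-offs included.

*Proof.* (1) Let the strategy begin with the events of $\mathcal N$, in the order in which they are first processed. We check that each may be added in its turn. A root event is the first $i$-event with its view, so it is not an EJS cut-off, and its past is a base. Each strict predecessor of the next event is either a root event or is live for a base that is already present. By Lemma 4, none of them is blocked.

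(2) Let $\mathcal N'$ be the returned prefix and $R$ a base of it. We show, by induction on the order of processing, that every event $e$ processed by $\mathit{Explore}(R)$ is in $\mathcal N'$. The strict predecessors of $e$ are in $R$ or are live. Those in $R$ are unblocked, because unblocked events stay unblocked. The live ones are in $\mathcal N'$ by induction, and are unblocked by Lemma 4. Since the EJS algorithm has stopped, $e\in\mathcal N'$.

In particular, for every $e\in\mathit{Vis}(R)$, the state $\mathbf{St}(R+e)=\mathbf{St}(e)$ is the state of a base. Calls on roots with the same state correspond to each other. So, by induction, every $q\in Q$ is the state of a base. There are thus at most $N+1$ calls, each processing at most $N$ events. ∎

### 6.2 Lower bounds

The next theorem shows that the exponent of $K$ in Theorem 1 is optimal, and that both parameters in part (3) of that theorem have to be fixed.

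**Theorem 3.** Let $m,k\geq1$.

1. There is a composition of two LTSs with $V=\Sigma_1$ and $K=3m$ that has the following property. If any folding of $\mathcal N_1$ is a summary, then the prefix $\mathcal N$ has at least $m(m-1)/2$ events with a causal successor in $\mathcal N$.
2. There is a composition of degree 1, with $V$ of width $k$ and $L=km$, all of whose summaries have at least $(m+1)^k$ states.
3. If the degree is unbounded, summaries for $V=\Sigma_1$ cannot be computed in time polynomial in $L$ and the input size, unless $\mathrm P=\mathrm{NP}$.

*Proof.* (1) Take the following components, with initial states $p$ and $u_1$:
$$\begin{aligned}
\mathcal A_1&:\quad p\xrightarrow{a}p,\quad p\xrightarrow{c}p',\quad p'\xrightarrow{b_j}p_j\quad(1\le j\le m)\\
\mathcal A_2&:\quad u_j\xrightarrow{a}u_{j+1},\quad v_j\xrightarrow{x}v_{j+1}\quad(1\le j<m),\\
&\phantom{:}\quad\ \, u_j\xrightarrow{c}v_j,\quad v_j\xrightarrow{b_j}z\quad(1\le j\le m).
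\end{aligned}$$
The reachable states are $(p,u_j)$, $(p',v_j)$ and $(p_j,z)$. The visible traces are the prefixes of the words $a^{j-1}cb_\ell$ with $1\le j\le\ell\le m$. Let $\alpha_j$ and $\beta_j$ be the unique interface conditions reached by $a^{j-1}$ and $a^{j-1}c$, respectively. Among interface conditions, events labelled $a$ or $c$ consume only the $\alpha_j$, and events labelled $b_\ell$ consume only the $\beta_j$.

Suppose that a folding of $\mathcal N_1$ is a summary. It cannot merge two different $\alpha_j$, as this would create a reachable cycle of $a$-transitions. So the only transitions labelled $a$ or $c$ that leave the class of $\alpha_j$ come from $\alpha_j$ itself. By induction on $j$, the trace $a^{j-1}c$ has exactly one path in the folding, and this path ends in the class of $\beta_j$.

That class must have an outgoing $b_\ell$-transition exactly when $\ell\ge j$. Hence different $\beta_j$ lie in different classes, and $\mathcal N$ contains, for every $j$, the $b_m$-event that consumes $\beta_j$. This event has $m-j$ events labelled $x$ in its past. These sets of $x$-events are disjoint for different $j$, since they follow conflicting $c$-events. Summing over $j$ gives the bound.

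(2) For $1\le j\le k$, let $\mathcal A_j$ be a path of $m$ transitions labelled by a private visible action $a_j$. For $h\in\{0,\dots,m\}^k$, choose a path of the summary labelled
$$a_1^{h_1}\cdots a_k^{h_k}\ \cdot\ a_1^{m-h_1}\cdots a_k^{m-h_k},$$
and let $q_h$ be its state after the first factor. If $q_h=q_{h'}$ and $h_j>h'_j$, the summary has a trace with $h_j+m-h'_j>m$ occurrences of $a_j$, which is impossible. So the states $q_h$ are distinct.

(3) We use a reduction of the kind familiar from the complexity of possible extensions [3]. Satisfiability of CNF formulas is NP-complete even if each variable occurs in at most three clauses [12]. Given such a formula, take one component for each variable $X$ and one for each clause $C$.

The component of $X$ chooses a truth value by a private action. It then has a self-loop labelled $(X,C)$ for each clause $C$ satisfied by that value. The component of $C$ performs one of the actions $(X,C)$, where $X$ occurs in $C$. After choosing its value or performing its action, each component can move to its final state by a common action $a$. The interface has a single $a$-transition to a final state.

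Then $a$ is a visible trace if and only if the formula is satisfiable. All $a$-events have the same view. The past of any other event has at most four events, all involving the same variable. So $L$ is linear in the number of variables. ∎

## 7 Extensions: Divergences and Weights

Both extensions considered in [4] remain polynomial in $L$, for any fixed width $k$.

### 7.1 Divergences

A finite word over $V$ is a *divergence* if it is the projection of an infinite trace of $\mathbf A$. Call $q\in Q$ *divergent* if $\mathbf A$ has an infinite silent execution from $q$.

**Theorem 4.** A finite word is a divergence if and only if it labels a path of $\mathcal S$ from the initial state to a divergent state. Whether $q\in Q$ is divergent can be decided by a variant of $\mathit{Explore}(R_q)$ with fewer than $nK_{k+1}^2$ live events.

*Proof.* A path of $\mathcal S$ ending in $q$ expands to a history of $\mathbf A$ ending in $q$, which proves one direction. Conversely, let an infinite history have exactly $j$ visible actions. The proof of Theorem 1 gives a path with these labels to a state $q_j$ with $q_j\Rightarrow\mathbf s_j$. There is an infinite silent execution from $\mathbf s_j$, so $q_j$ is divergent.

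For the second claim, put $R=R_q$ and $B=K_{k+1}$, and modify $\mathit{Explore}(R)$ in three ways.

- Ignore visible events.
- Store and look up the pairs $(\mathbf{St}(R+e),|[e]\setminus R|)$ instead of the states, starting from $(\mathbf{St}(R),0)$.
- Before classifying $e$, test whether $\mathbf{St}(R+e)$ equals $\mathbf{St}(R)$, or $\mathbf{St}(R+f)$ for some $f<e$ outside $R$. If so, stop and report divergence.

A report is correct, because it exhibits a nonempty silent cycle that is silently reachable from $q$.

Let $e$ be live, and suppose that some component participates in $B$ events $f_1<\dots<f_B$ of $[e]\setminus R$. Two of the configurations $R,R+f_1,\dots,R+f_B$ would reach the same state, and the procedure would have stopped before $e$ became live. Hence $1\le|[e]\setminus R|<nB$. There are therefore fewer than $nB^2$ live events, and the procedure terminates as in Lemma 2.

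Finally, suppose that it terminates without a report although $q$ is divergent. Fix $\ell>|\mathit{Live}|$, and let $D\supseteq R$ be the $\prec$-least configuration such that $D\setminus R$ consists of $\ell$ silent events. A shift at an $R$-cut-off now preserves the number of events and decreases the configuration in $\prec$. So the induction in Lemma 3 shows that all events of $D\setminus R$ are live, contradicting the choice of $\ell$. ∎

### 7.2 Weights

Give each local transition a nonnegative real weight. The weight of a global transition is the sum of the weights of its local transitions, and weights add up along executions and over sets of events. The weight of a finite visible trace is the least weight of a finite history projecting onto it.

Run Algorithm 2 with the order that compares configurations first by weight and then by $\prec$. Give each recorded transition $(q,a,q')$ the least weight of $[e]\setminus R_q$ among the events $e$ that produce it.

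**Theorem 5.** The resulting LTS is a summary in which every finite visible trace has the same weight as in $\mathbf A$. The bounds of Theorem 1 on states and non-cut-off events still hold.

*Proof.* Only finitely many total weights lie below any given bound, so the new order is a well-order. Weights are nonnegative and additive, so the rest of (O1), as well as (O2) and (O3), is preserved. Thus the proofs of Section 5 apply.

Each finite history of $\mathcal S$ expands to a history of $\mathbf A$ with the same weight and visible actions. Conversely, the configuration $D$ chosen in Lemma 3 now has least weight. So the recorded transition and the silent execution provided by that lemma together weigh no more than the given execution.

Now follow the construction of $q_0,q_1,\dots$ in Theorem 1. By induction, the path to $q_j$ and a suitable silent execution from $q_j$ to $\mathbf s_j$ together weigh no more than the given history up to $\mathbf s_j$. Since weights are nonnegative, the two minima agree. ∎

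## 8 Conclusions

Summaries can be computed from a prefix whose number of non-cut-off events is at most quadratic in the number of reachable states and at most cubic in the number of views. Cut-off candidates and strong causality are not needed for this. They are replaced by an adequate order and by cut-offs relative to a root. Proposition 2 shows that an order alone would not suffice.

The bound in $K$ is tight, but the one in $L$ may not be. For a single interface component, the example in Theorem 3(1) has $L=K-1$, so the optimal exponent lies between 2 and 3. We leave its value open. We have not implemented the algorithm, and its performance on the benchmarks of [4] remains to be measured.
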